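\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[The GJS factors in finite depth]{On the Guionnet-Jones-Shlyakhtenko
factors in finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By repeated polar decomposition of circular elements, we give a short proof
that the Guionnet-Jones-Shlyakhtenko factors of a finite depth subfactor
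planar algebra are interpolated free group factors with finite parameter.
No amalgamated free products are needed.
\end{abstract}

\maketitle

Guionnet, Jones and Shlyakhtenko (GJS) associate in \cite{GnnJnsShl2008}, to a
subfactor planar algebra $P$ of modulus $\delta>1$, a tower
$M_0\subseteq M_1\subseteq\cdots$ of $II_1$ factors with standard invariant
$P$. Kodiyalam and Sunder prove in \cite{KdySnd2011} that when $P$ has finite
depth, $M_0\cong LF(r)$ and $M_1\cong LF(s)$ with $1<r,s<\infty$. They deduce
this from the corresponding statement for an algebra $M(\Gamma)$ built from a
graph with its Perron-Frobenius weighting. The theorem was found
independently, along with the parameters, in \cite{GnnJnsShl2011}. Both proofs
rest on Dykema's structure theory for amalgamated free products
\cite{Dyk2011}, the reduction to which is streamlined in \cite{BsuKdySnd2012}.
The closest work to ours is that of Hartglass \cite{Hrt2013}, who determines
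$M(\Gamma)$ for every weighting by a case analysis based on the free product
computations of \cite{Dyk1993} and on lemmas of \cite{DykRdl2013}.

We reprove both the graph theorem and the planar algebra theorem, parameters
included, using none of these results. About the factors $LF(r)$ of
\cite{Dyk1994} and \cite{Rdl1994} we need just the definition and the
compression formula. The idea is to adjoin the edges of $\Gamma$ a piece at a
time. After the first piece, the algebra generated so far is always one free
group factor plus some copies of $\C$. Each further piece transfers part of a
copy of $\C$ to the factor, and changes a corner of the factor by a free
product with $L\Z$. Factoriality thus requires no separate proof.

This procedure is what we believe to be new; its ingredients are not. That
edges behave as operator-valued (semi)circular elements, in the sense of
\cite{Shl1999}, with free Poisson squares is in \cite{GnnJnsShl2011} and
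\cite{BsuKdySnd2012}. Computing corners by polar decomposition of circular
elements goes back to Voiculescu \cite{Vcl1990}, and iterating it is analogous
to the bidiagonalisation of Gaussian matrices, as in \cite{DmtEdl2002}. We do
not use the recently announced isomorphism of all the $LF(r)$ \cite{Opn2026},
nor do we ever need the parameter to be an invariant.

The paper is arranged as follows. In \S 1 we define $M(\Gamma)$ by a moment
formula and show - see Lemma \ref{rules} - that its generators may be cut into
pieces. The effect of adjoining such pieces is computed in \S 2 - see
Propositions \ref{border} and \ref{inner}. The procedure described above
occupies \S 3 - see Theorem \ref{graph}. Finally, \S 4 recognises each $M_k$
as an amplification of some $M(\Gamma)$ and deduces the main result - see
Theorem \ref{main}.

\section{The circular system associated to a graph}

This section introduces the generators that we work with. Our von Neumann
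algebras carry a faithful, normal, finite trace $\Tr$. It need not be
normalised, and it is \emph{not} rescaled on passing to a corner or a direct
summand. Normalised traces are written $\tau$.

Let $K(\pi)$ denote the Kreweras complement of a non-crossing partition
$\pi\in NC(n)$, so that $|\pi|+|K(\pi)|=n+1$. When $\pi$ is a pairing, drawn as
a system of caps, the classes of $K(\pi)$ are the regions of the picture, with
$j$ standing for the gap after the $j$th point. For $C=\{j_1<\cdots<j_l\}$,
write $a_C=a_{j_1}\cdots a_{j_l}$. We quote four standard facts.

\begin{itemize}
\item[(F1)] \cite[Theorem 14.4]{NcaSpc2006} If $\{y_1,\dots,y_n\}$ is free
from $\{a_1,\dots,a_n\}$ and $\kappa$ denotes the free cumulants, then
\[
\tau(y_1a_1\cdots y_na_n)=\sum_{\pi\in NC(n)}\kappa_\pi[y_1,\dots,y_n]
\prod_{C\in K(\pi)}\tau(a_C).
\]
\item[(F2)] \cite[Lecture 12]{NcaSpc2006} For $t>0$ and $\lambda\geq1$, the
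free Poisson law, whose $n$th free cumulant is $\lambda t^n$, has no atoms.
\item[(F3)] \cite[Definition 2.1, Proposition 2.2]{Dyk1994} If $(s_j)$ is a
semicircular family free from the hyperfinite $II_1$ factor $R$, and
$e_j\in R$ are projections with $r=1+\sum_j\tau(e_j)^2>1$, then
$W^*(R,(e_js_je_j)_j)\cong LF(r)$. For integral $r$ this is the usual free
group factor. In particular, $LF(r)*L\Z\cong LF(r+1)$.
\item[(F4)] \cite[Theorem 2.4]{Dyk1994} The amplification of $LF(r)$ by $t>0$
is $LF(1+(r-1)/t^2)$.
\end{itemize}

For $0<\gamma<\infty$, we write $F\in\CL(\gamma)$ to mean that
$F\cong LF(1+\gamma/\Tr(1_F)^2)$. If $p$ is a non-zero projection in a finite
factor $F$, then (F4) says that $F\in\CL(\gamma)$ exactly when
$pFp\in\CL(\gamma)$.

\begin{definition}
Let $N\subseteq M$ be von Neumann algebras. Let $\CS=(x_i)$ be a countable
family with $x_i\in p_iMq_i$, for given non-zero projections $p_i,q_i\in N$.
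We call $p_i$ and $q_i$ the left and right \emph{sides} of $x_i$, and
$(p_i,q_i)$ its \emph{shape}; the shape of $x_i^*$ is $(q_i,p_i)$. Put
$\area(\CS)=\sum_i\Tr(p_i)\Tr(q_i)$. We say that $\CS$ is \emph{circular over}
$N$ if
\begin{equation}\label{wick}
\Tr(y_1a_1\cdots y_na_n)=\sum_\pi\prod_{C\in K(\pi)}\Tr(a_C)
\end{equation}
whenever each $y_j$ is a letter $x_i$ or $x_i^*$, and $a_j\in qNp$ with $q$ the
right side of $y_j$ and $p$ the left side of $y_{j+1}$ (indices modulo $n$).
Here $\pi$ runs over the non-crossing pairings in which every pair consists of
a letter $x_i$ and the letter $x_i^*$ with the same index.
\end{definition}

Equation (\ref{wick}) determines the trace of every word in $N$, $\CS$ and
$\CS^*$. Hence $W^*(N,\CS)$, together with its generators and trace, is
determined by $(N,\Tr)$ and the shapes. There is also a model with any given
shapes. Take a standard circular family $(c_i)$ free from $N$, and set
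\begin{equation}\label{model}
x_i=\Tr(1_N)^{1/2}\,p_ic_iq_i .
\end{equation}
The only non-zero cumulants of $(c_i)$ are
$\kappa_2(c_i,c_i^*)=\kappa_2(c_i^*,c_i)=1$, and $|K(\pi)|=n/2+1$ for a pairing
$\pi$, so (F1) gives (\ref{wick}).

It is plain from (\ref{wick}) that circularity survives if we discard members,
replace a member by its adjoint, or replace $N$ by a corner containing all the
sides. We need two further operations.

\begin{lemma}\label{rules}
Let $\CS$ be circular over $N$ and let $x\in\CS$ have shape $(p,q)$.
\begin{enumerate}
\item[(a)] \emph{(Adjoining.)} $\CS\setminus\{x\}$ is circular over $W^*(N,x)$.
\item[(b)] \emph{(Cutting.)} Let $(u_\alpha,z_\alpha)$ be countably many pairs
of non-zero partial isometries in $N$, with
$p_\alpha=u_\alpha^*u_\alpha\leq p$ and $q_\alpha=z_\alpha z_\alpha^*\leq q$.
Suppose that $p_\alpha p_\beta=0$ or $q_\alpha q_\beta=0$ whenever
$\alpha\neq\beta$, and that
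$\sum_\alpha\Tr(p_\alpha)\Tr(q_\alpha)=\Tr(p)\Tr(q)$. Replace $x$ by the
elements $u_\alpha xz_\alpha$, of shapes
$(u_\alpha u_\alpha^*,z_\alpha^*z_\alpha)$. Then $\CS$ remains circular over
$N$, and neither $\area(\CS)$ nor $W^*(N,\CS)$ changes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the model (\ref{model}), the remaining $c_i$ are free from $W^*(N,x)$.

(b) Expand the trace of a word in the new family by (\ref{wick}) for the old
one, regarding the partial isometries as parts of the coefficients. Suppose
$\pi$ pairs $y_j=u_\alpha xz_\alpha$ with $y_k=z_\beta^*x^*u_\beta^*$. In the
cyclic order on the classes of $K(\pi)$, $j-1$ is followed by $k$, and $k-1$ by
$j$. So these four partial isometries enter the term of $\pi$ through the
products $u_\alpha u_\beta^*$ and $z_\beta^*z_\alpha$. If $\alpha\neq\beta$, one
of the products is zero. If $\alpha=\beta$, they are the sides of $y_j$ and are
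absorbed by the adjacent coefficients. This proves (\ref{wick}) for the new
family.

The maps $y\mapsto p_\alpha yq_\alpha$ are mutually orthogonal projections of
$L^2(M)$. By (\ref{wick}),
$\|p_\alpha xq_\alpha\|_2^2=\Tr(p_\alpha)\Tr(q_\alpha)$, and these numbers add
up to $\|x\|_2^2$. Thus $x=\sum_\alpha u_\alpha^*(u_\alpha xz_\alpha)z_\alpha^*$
in $L^2(M)$, so $N$ and the new family generate $x$.
\end{proof}

A \emph{graph} $\Gamma$ will be finite and without loops, with multiple edges
allowed, and with a weight $d_v>0$ attached to each vertex $v\in V$. A sum
$\sum_{w\sim v}$ has one term for each edge at $v$, with $w$ its other end.

\begin{definition}
Let $D=\bigoplus_{v\in V}\C p_v$ with $\Tr(p_v)=d_v$. The algebra $M(\Gamma)$
is generated by $D$ and a circular system over $D$ having one member
$x_\epsilon$ of shape $(p_v,p_w)$ for each edge $\epsilon$, oriented
arbitrarily from $v$ to $w$. For the reversed edge, put
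$x_{\tilde\epsilon}=x_\epsilon^*$.
\end{definition}

By (\ref{model}), scaling all the weights by a constant does not alter
$M(\Gamma)$. For a closed path $\xi_1\cdots\xi_n$ whose $j$th edge ends at
$v_j$, equation (\ref{wick}) reads
\begin{equation}\label{path}
\Tr(x_{\xi_1}\cdots x_{\xi_n})=\sum_\pi\prod_{C\in K(\pi)}d_{v_C},
\end{equation}
where $\pi$ runs over the non-crossing pairings that match edges with their
reverses, and $v_C$ is the common value of the $v_j$ for $j\in C$. If
$d_v=\mu(v)^2$ and each $x_\epsilon$ is divided by $\sqrt{\mu(v)\mu(w)}$, then
$d_{v_C}$ is replaced by $\mu(v_C)^{2-|C|}$. This is the formula that defines
the trace on the path algebra $Gr(\Gamma)$ in \cite{KdySnd2011}, so our
$M(\Gamma)$ is the von Neumann algebra studied there.

\section{Adjunction of circular elements}

Here we compute the result of adjoining a circular element in two situations.
In the first, one side of the element is a minimal central projection. Call a
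projection of an algebra \emph{full} if its central support is the unit.

\begin{proposition}\label{border}
Let $N=F\oplus\C q\oplus B$, and let $x$ be circular over $N$ of shape $(q,p)$,
where $p$ is a full projection of $F$ and $t=\Tr(p)\leq\Tr(q)$. Then the range
projection $g\leq q$ of $x$ has trace $t$, and
\[
W^*(N,x)=F'\oplus\C(q-g)\oplus B,\qquad pF'p\cong pFp*L\Z,
\]
where $F'$ contains $F$, has unit $1_F+g$, and has $p$ and $g$ as equivalent
full projections. In particular, if $F\in\CL(\gamma)$, then
$F'\in\CL(\gamma+t^2)$.
\end{proposition}

\begin{proof}
Put $h=x^*x$ and $\lambda=\Tr(q)/t\geq1$. For $a_1,\dots,a_n\in pFp$, apply
(\ref{wick}) to the word $x^*qxa_1\cdots x^*qxa_n$. Every non-crossing pairing
$\pi$ of the $2n$ letters contributes. Under the usual bijection
$\pi\mapsto\sigma$ of these pairings with $NC(n)$, the regions containing $q$'s
are the classes of $\sigma$ and those containing $a_j$'s are the classes of
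$K(\sigma)$. So, with $\tau=t^{-1}\Tr$,
\[
\tau(ha_1\cdots ha_n)=\sum_{\sigma\in NC(n)}\lambda^{|\sigma|}t^n
\prod_{C\in K(\sigma)}\tau(a_C).
\]
By (F1), these are the mixed moments of $pFp$ with a free Poisson variable that
is free from it. Thus $h$ is free from $pFp$ and, by (F2), its law has no
atoms. It follows that $W^*(pFp,h)\cong pFp*L\Z$, and that the polar
decomposition $x=uh^{1/2}$ has $u^*u=p$ and $uu^*=g$.

Let $F'=W^*(F,h,u)$. Its unit $1_F+g$ is orthogonal to $q-g$ and to $B$, which
gives the direct sum decomposition. The central support of $p$ in $F'$
dominates both $1_F$ and $g$, so $p$ is full.

Now consider a non-zero word in $F,h,u,u^*$ that begins and ends with $p$. As
$g$ is orthogonal to $1_F$, each $u$ in it is immediately preceded by $u^*$,
and each $u^*$ is immediately followed by $u$. These letters therefore cancel.
Since $h=php$, what remains is a word in $pFp$ and $h$. Hence
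$pF'p=W^*(pFp,h)$.

Finally, if $F\in\CL(\gamma)$, then
$pF'p\cong LF(1+\gamma/t^2)*L\Z\cong LF(1+(\gamma+t^2)/t^2)$. As $p$ is full,
$F'$ is a factor, and (F4) applies.
\end{proof}

In the second situation both sides lie in a free group factor. The argument is
the cutting and pasting of \cite[\S 2]{Dyk1994}.

\begin{proposition}\label{inner}
If $F\in\CL(\gamma)$ and $\CS$ is a finite circular system over $F$, then
$W^*(F,\CS)\in\CL(\gamma+2\area(\CS))$.
\end{proposition}

\begin{proof}
Write $F=W^*(R,(e_js_je_j)_j)$ as in (F3). For a member of $\CS$ of shape
$(p,q)$, embed $L^\infty[0,\Tr(p)]$ in $pFp$ and $L^\infty[0,\Tr(q)]$ in $qFq$,
preserving traces. Tile the rectangle $[0,\Tr(p)]\times[0,\Tr(q)]$, up to a
null set, by countably many squares. Each square gives projections
$p_\alpha\leq p$ and $q_\alpha\leq q$ of equal trace, and both are equivalent
in the factor $F$ to a projection $f_\alpha\in R$.

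By Lemma \ref{rules}(b), we may therefore replace $\CS$ by a countable system
of the same area, with shapes $(f_\alpha,f_\alpha)$. Realise it by
(\ref{model}), taking $(c_\alpha)$ free from $W^*(R,(s_j)_j)$. The real and
imaginary parts of the $c_\alpha$ then exhibit $W^*(F,\CS)$ in the form (F3),
with the parameter raised by
$2\sum_\alpha\tau(f_\alpha)^2=2\area(\CS)/\Tr(1_F)^2$.
\end{proof}

\section{The isomorphism class of $M(\Gamma)$}

We now build $M(\Gamma)$ from $D$ by applying Proposition \ref{border} finitely
often, and then Proposition \ref{inner} once.

\begin{theorem}\label{graph}
Let $\Gamma$ be a connected graph with at least two edges, and suppose that
$d_v\leq\sum_{w\sim v}d_w$ for every vertex $v$. Then
$M(\Gamma)\in\CL(\gamma_\Gamma)$, where
\[
\gamma_\Gamma=\sum_{v\in V}d_v\Big(\sum_{w\sim v}d_w-d_v\Big)>0 .
\]
\end{theorem}

\begin{proof}
Fix a vertex $o$ of least weight, and scale the weights so that $d_o=1$. A
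\emph{stage} consists of a subalgebra
\[
N=F\oplus\bigoplus_{v\in V}\C q_v\subseteq M(\Gamma),\qquad
q_v\leq p_v,\quad q_o=0,
\]
a finite circular system $\CS$ over $N$ with $W^*(N,\CS)=M(\Gamma)$, and a real
number $\gamma$, subject to the conditions below. Say that $v$ is \emph{live}
if $q_v\neq0$. Up to adjoints, $\CS$ must consist of
\begin{itemize}
\item one \emph{outer} element, of shape $(q_v,q_w)$, for each edge whose ends
$v,w$ are both live;
\item \emph{border} elements, of shapes $(q_v,p)$ with $p\in F$ (such an
element is said to be \emph{at} $v$ and to have \emph{width} $\Tr(p)$);
\item \emph{inner} elements, with both sides in $F$.
\end{itemize}
Writing $m_v=d_v-\Tr(q_v)$, and $b_v$ for the total width of the border
elements at $v$, we also require that
\begin{gather}
m_v+b_v=\sum_{w\sim v}m_w\quad\text{for every live }v,\label{width}\\
\gamma+2\area(\CS)-\sum_{v\in V}\Tr(q_v)^2=\gamma_\Gamma.\label{count}
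\end{gather}
The algebra $D$ and the $x_\epsilon$ form a stage, with $F=\C p_o$, with
$q_v=p_v$ for $v\neq o$, and with $\gamma=-1$.

\medskip\noindent\emph{The move.}
Let $x$ be a border element of shape $(q_v,p)$, with $p$ full in $F$ and with
width $t\leq\Tr(q_v)$. Transfer $x$ from $\CS$ to $N$ by Lemma \ref{rules}(a).
By Proposition \ref{border}, this replaces $F$ by $F'$ and $q_v$ by $q_v-g$,
where $g\in F'$ has trace $t$. Next, use Lemma \ref{rules}(b) to cut each
remaining element having the old $q_v$ as a side along $q_v=(q_v-g)+g$,
omitting zero pieces. Finally, add $t^2$ to $\gamma$.

In this cutting, an outer element of shape $(q_v,q_w)$ sheds a border element
at $w$ of width $t$. A border element at $v$ sheds an inner element and, if $v$
is still live, keeps its width. So $m_v$ rises by $t$; if $v$ is still live,
$b_v$ falls by $t$; and for live $w$, $b_w$ rises by $t$ for each edge joining
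$v$ to $w$. This preserves (\ref{width}). In terms of the old $q_v$, the area
falls by $t\Tr(q_v)$ and the sum of squares falls by $2t\Tr(q_v)-t^2$. This
preserves (\ref{count}). We have therefore reached a new stage.

\medskip\noindent\emph{Making $F$ a factor.}
Make the move with an edge joining $o$ to some $v$, which is allowed since
$1\leq d_v$. Now $F\cong\Mat_2(L\Z)$, with diagonal projections $p_o$ and $g$,
and $\gamma=0$. By hypothesis, a second edge meets $\{o,v\}$.

If that edge leads to a third vertex $w$, it has supplied a border element of
shape $(p_w,p_o)$ or $(p_w,g)$, whose width is $1\leq d_w$. The move with this
element gives $F\cong\Mat_3(LF(2))$ and $\gamma=1$.

Otherwise the edge joins $o$ to $v$, and has supplied an inner element of shape
$(g,p_o)$. Lemma \ref{rules}(b) replaces this by an element of shape
$(p_o,p_o)$, that is, by an ordinary circular element free from
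$p_oFp_o\cong L\Z$. Transferring it to $N$ lowers the area by $1$, and gives a
stage with $F\cong\Mat_2(LF(3))$ and $\gamma=2$.

In both cases $F\in\CL(\gamma)$, and by Proposition \ref{border} this remains
true after any further moves.

\medskip\noindent\emph{Exhausting the border.}
As long as there is a border element, choose one, say at $v$. If its width is
at most $\Tr(q_v)$, make the move with it. If not, first cut it into two border
elements, one of width exactly $\Tr(q_v)$, and make the move with that one. All
this is possible because $F$ is a $II_1$ factor.

The process terminates. Indeed, at most $|V|$ moves reduce some $q_v$ to zero.
Any other move has no preliminary cut, and so creates no new value of the
width. During a run of such moves the widths thus stay in a fixed finite set of
positive numbers, and each move lowers $\sum_v\Tr(q_v)$ by one of these
numbers. Hence every such run is finite.

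\medskip\noindent\emph{The last stage.}
All the $b_v$ now vanish, so $m_v=\sum_{w\sim v}m_w$ for live $v$. A vertex
with $m_v=0$ is live, so $m$ would vanish at its neighbours too, and then
everywhere by connectedness. As $m_o=1$, we conclude that all $m_v>0$. If two
live vertices $v,w$ were adjacent, then $m_v\geq m_w\geq m_v$, and equality
would leave neither of them any other edge. This is impossible in a connected
graph with at least two edges. So each neighbour $w$ of a live vertex $v$ has
$m_w=d_w$, whence
\begin{equation}\label{atom}
0<\Tr(q_v)=d_v-\sum_{w\sim v}d_w .
\end{equation}
By the hypothesis on the weights, then, no vertex is live. Thus $N=F$ and every
member of $\CS$ is inner. Proposition \ref{inner} and (\ref{count}) give
$M(\Gamma)\in\CL(\gamma_\Gamma)$, with
$\gamma_\Gamma=\gamma+2\area(\CS)>0$.
\end{proof}

\begin{corollary}\label{pf}
Let $\Gamma$ be connected with at least two edges, and let $(d_v)$ be its
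Perron-Frobenius eigenvector, with eigenvalue $\delta$. Then
$M(\Gamma)\in\CL\big((\delta-1)\sum_vd_v^2\big)$. In particular,
$M(\Gamma)\cong LF(s)$ with $1<s<\infty$.
\end{corollary}

\begin{proof}
We have $\sum_{w\sim v}d_w=\delta d_v$, and a vertex of least weight shows that
$\delta\geq1$.
\end{proof}

\begin{remark}
The hypothesis on the weights was not used until after (\ref{atom}). For
arbitrary weights, the proof shows that $M(\Gamma)$ is the direct sum of some
$LF(s)$, $1<s<\infty$, and of copies of $\C$ with traces given by (\ref{atom}).
This contains the structure theorem of \cite[\S 2]{KdySnd2011}, and agrees with
\cite[Theorem 3.4]{Hrt2013}.
\end{remark}

\section{Application to planar algebras of finite depth}

It remains to pass from graphs to planar algebras. Let $P$ be a subfactor
planar algebra of finite depth and modulus $\delta>1$, and fix $k\geq0$. We
recall the definition of $Gr_k(P)=\bigoplus_{n\geq0}P_{n+k}$ from
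\cite{GnnJnsShl2008}. An element of $P_{n+k}$ is drawn as a box with $k$
strings on the left, $k$ on the right and $2n$ on top, the top left corner
being unshaded. The product $\bullet$ joins boxes side by side, and the
involution $\dagger$ is left-right reflection. The trace is $\delta^{-k}\Tr$,
where $\Tr$ joins the left strings to the right ones and sums over all
Temperley-Lieb cappings of the top strings. The algebra $M_k$ is the von
Neumann algebra of the associated GNS representation.

We use the usual description of the principal graphs by projections - see
\cite{Jns1999} and \cite[\S 4]{MrrPtrSny2010}. Consider boxes with horizontal
strings, whose bottom region is shaded as in $Gr_k(P)$. For projections $y,z$
of this kind, $\Hom(z,y)$ is the space of boxes that absorb $y$ on the left and
$z$ on the right. These spaces form a semisimple $C^*$-category, with the
unnormalised picture trace $\tr$. Let $y^{(n)}$ be $y$ with $n$ strings added
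above it. Let $V$ be a set of representatives for the equivalence classes of
minimal projections, put $d_v=\tr(v)$, and join $v$ to $w$ by
$\dim\Hom(w,v^{(1)})$ edges.

The resulting graph $\Gamma$ is the principal graph for even $k$ and the dual
principal graph for odd $k$. It is connected and bipartite, and finite since
$P$ has finite depth. Taking traces in $v^{(1)}\cong\bigoplus_{w\sim v}w$ gives
$\sum_{w\sim v}d_w=\delta d_v$. As $\delta>1$, there are at least two edges.

Versions of the next proposition occur in both \cite{KdySnd2011} and
\cite{GnnJnsShl2011}. We give a direct proof that covers all $k$.

\begin{proposition}\label{amp}
The algebra $M_k$ is isomorphic to a corner $f\Mat_l(M(\Gamma))f$, where $f$ is
a projection with $\sum_i\Tr(f_{ii})=\delta^k$.
\end{proposition}

\begin{proof}
Put $G(y,z)=\bigoplus_{n\geq0}\Hom(z,y^{(n)})$, and draw the $n$ extra strings
as leaving through the top. The pictures just recalled define a product
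$G(y,z)\times G(z,z')\to G(y,z')$, an involution $G(y,z)\to G(z,y)$ and a
functional $\Tr$ on $G(y,y)$. If $1_k$ is the identity on $k$ strings, then
$Gr_k(P)=G(1_k,1_k)$. We first study the $*$-algebra
$G=\bigoplus_{v,w\in V}G(v,w)$, with $\Tr$ extended by zero to the summands
with $v\neq w$.

For $v$ even and $w$ odd, choose an orthogonal basis $(a_\epsilon)$ of
$\Hom(w,v^{(1)})$, indexed by the edges from $v$ to $w$, with
$\tr(a_\epsilon^*a_\epsilon)=d_vd_w$. By sphericality, the elements
$a_{\tilde\epsilon}=a_\epsilon^\dagger$ form an orthogonal basis of
$\Hom(v,w^{(1)})$ with the same normalisation. From
$v^{(1)}\cong\bigoplus_{w\sim v}w$ and induction on $n$, the products
$a_{\xi_1}\bullet\cdots\bullet a_{\xi_n}$ along the paths of length $n$ from
$v$ to $v'$ form a basis of $\Hom(v',v^{(n)})$. So $G$ is the path algebra of
$\Gamma$, and $v\mapsto p_v$, $a_\epsilon\mapsto x_\epsilon$ defines a
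$*$-homomorphism of $G$ onto a weakly dense subalgebra of $M(\Gamma)$.

This map preserves $\Tr$. For let $\epsilon$ run from $v$ to $w$, and $\eta$
from $w$ to $v'$. Capping the two top strings of $a_\epsilon\bullet a_\eta$
gives $a_{\tilde\epsilon}^*a_\eta\in\Hom(v',v)$, which is $d_w$ times the
identity of $v$ if $\eta=\tilde\epsilon$, and is zero otherwise. Now apply a
capping $\pi$ to the product along a closed path, and remove innermost caps one
at a time. The result is zero unless $\pi$ matches edges with their reverses.
In that case each cap contributes the weight of the region just under it, and
the closing of the side strings contributes the weight of the outer region.
Summing over $\pi$ gives exactly (\ref{path}).

Finally, write $1_k=\sum_{i=1}^lu_iu_i^*$, where the $u_i\in\Hom(v_i,1_k)$ are
isometries with orthogonal ranges and $v_i\in V$. The map
$a\mapsto(u_i^*\bullet a\bullet u_j)_{i,j}$ is a $\Tr$-preserving
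$*$-isomorphism of $Gr_k(P)$ onto the corner of $\Mat_l(G)$ given by
$\operatorname{diag}(v_1,\dots,v_l)$. On completing, we obtain the assertion
with $f=\operatorname{diag}(p_{v_1},\dots,p_{v_l})$, since
$\sum_id_{v_i}=\tr(1_k)=\delta^k$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a finite depth subfactor planar algebra with modulus $\delta>1$.
Then for every $k\geq0$,
\[
M_k\cong LF(r_k),\qquad
1<r_k=1+\delta^{-2k}(\delta-1)\sum_{v\in V}d_v^2<\infty,
\]
where the sum is over the principal graph for even $k$ and over the dual
principal graph for odd $k$. In particular, $M_0\subseteq M_1$ is an inclusion
of interpolated free group factors with finite parameters.
\end{theorem}

\begin{proof}
By Corollary \ref{pf}, $M(\Gamma)\in\CL(\gamma)$ with
$\gamma=(\delta-1)\sum_vd_v^2$. By (F4), the corner in Proposition \ref{amp}
also belongs to $\CL(\gamma)$, and its unit has trace $\delta^k$.
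\end{proof}

\end{document}
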